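\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title[Rare events for the ternary Cantor set]{An elementary proof of the laws of rare events for the ternary Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freitas, Freitas, Rodrigues and Soares showed that the time needed by the orbits of $x\mapsto mx \bmod 1$ to enter small neighbourhoods of the ternary Cantor set is asymptotically exponential, with Extremal Index $1-(2/3)^k$ if $m=3^k$ and $1$ otherwise. We give a short, self-contained proof of this dichotomy. The absence of clustering is explained by a forbidden word in the ternary expansion of the points that return quickly. No dimension theory, spectral estimates or thickness arguments are needed.
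\end{abstract}

\maketitle

\section{Introduction}

A basic question in the statistical study of a dynamical system is how long an orbit takes to reach a set of small measure. Equivalently, one asks for the distribution of the maximum of an observable that is large on that set (see the book \cite{LFFF16}). For chaotic systems the limiting law is usually $\e^{-\theta\tau}$. The parameter $\theta$, called the Extremal Index (EI), is smaller than $1$ when the visits come in clusters. For targets shrinking to a point, clustering is caused by periodicity \cite{FFT12}.

Targets shrinking to a Cantor set were explored numerically by Mantica and Perotti \cite{MP16}. The first theorems are due to Freitas, Freitas, Rodrigues and Soares \cite{FFRS20}, who considered the ternary Cantor set $\C$ and the maps $T(x)=mx\bmod 1$. They found that $\theta=1-(2/3)^k$ when $m=3^k$ and that $\theta=1$ for all other $m\geq2$. Later work has dealt with products of Cantor sets \cite{FFS21} and with functional limit theorems for dynamics that preserve the Cantor set \cite{CFFT25}. There are also general limit theorems for neighbourhoods of null sets \cite{HV20,Y21}, in which the EI is expressed through short return probabilities that have to be computed in each example.

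That computation is the hard part of the case $\theta=1$. In \cite{FFRS20}, the set $\C\cap T^{-q}(\C)$ is described by digraph iterated function systems, and a bound on the spectral radii of their matrices shows that its dimension is at most $1/2$. A version of Newhouse's Gap Lemma turns this into an estimate for the measure of its approximations, which has to be used for a growing range of $q$. The limiting law is then obtained from a general theorem, after two dependence conditions have been checked.

In this paper we replace these steps by three observations. Let $\C_n$ be the $n$-th approximation of $\C$.
\begin{enumerate}
\item If $m$ is not a power of $3$, then for each $q$ there is a word in the digits $0,2$ whose presence in the ternary expansion of $x$ forces a digit $1$ in that of $T^q(x)$. For instance, doubling $0.02\ldots$ gives $0.1\ldots$, in base $3$. So, for fixed $q$, the probability of returning to $\C_n$ at time $q$ tends to $0$.
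\item For $q\leq 2n$, this probability is at most $2(2/3)^{\lfloor q/2\rfloor}$, simply because preimages under $T^q$ are periodic sets. The bound is summable, so no uniformity in $q$ is needed in (1).
\item The probability of avoiding $\C_n$ up to time $j$ nearly satisfies a linear recursion in $j$, which gives the limiting law for every $m$.
\end{enumerate}
We obtain both main theorems of \cite{FFRS20} in full, without using any result from the literature. The dimension bound $1/2$, an intermediate step there, is neither used nor reproved.

Several of the ingredients have precedents. The recursion in (3) is that of Hirata, Saussol and Vaienti \cite{HSV99}, combined with the last exceedance of a cluster, as in \cite{O87,FFT12}. Treating fixed return times separately from longer ones is the approach of \cite{HV20,Y21}. For fixed $q$, it is also well known that $\C\cap T^{-q}(\C)$ is small. It is null for the Cantor measure by \cite{EKM10,FW09}, a dimension drop holds in much greater generality \cite{JLLW26}, and a $3$-adic analogue of the bound $1/2$ is in \cite{L09}. Counting sequences that omit a block is a standard device, used for example in \cite{JLLW26}, and the use of commuting multiplication maps goes back to Furstenberg \cite{F67}. Our contribution is the direct argument for (1) and the remark that, thanks to (2), nothing sharper is required.

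The text is organised in four further sections. Section~\ref{sec:laws} contains the recursion and the only mixing estimate that we use. In Section~\ref{sec:results} we state the two theorems and reduce them to a statement about short returns. This statement is checked for $m=3^k$ in Section~\ref{sec:clustering} and for the other values of $m$ in Section~\ref{sec:absence}.

\section{Limiting laws of rare events}
\label{sec:laws}

Let $T$ be a measure preserving map of a probability space $(\X,\B,\mu)$ and let $\varphi$ be an observable. We write
\[
X_j=\varphi\circ T^j,\qquad M_j=\max\{X_0,\ldots,X_{j-1}\}.
\]
Given a threshold $u$, set $U=\{X_0>u\}$, $W_0=\X$ and, for $j,g\in\N$,
\[
W_j=\{M_j\leq u\}=\bigcap_{i=0}^{j-1}T^{-i}(U^c),\qquad
\A_g=U\cap T^{-1}(W_g)=U\setminus\bigcup_{q=1}^{g}T^{-q}(U).
\]
Thus $\A_g$ consists of the points of $U$ that do not come back to $U$ within $g$ steps.

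\subsection{A recursion for the distribution of the maximum}
The following variant of the argument in \cite{HSV99} lets us replace $\A_g$ by any simpler set $E$ close to it.

\begin{proposition}
\label{prop:recursion}
Let $g\in\N$, $E\in\B$ and $\beta\geq0$ be such that
\[
\left|\mu\big(E\cap T^{-g-1}(B)\big)-\mu(E)\mu(B)\right|\leq\beta\qquad\text{for all }B\in\B.
\]
Then, for every integer $w\geq0$,
\[
\left|\mu(W_w)-(1-\mu(E))^w\right|\leq 3g\mu(U)+w\big(\mu(\A_g\triangle E)+\beta\big).
\]
\end{proposition}

\begin{proof}
Put $a_j=\mu(W_j)$, $b_j=a_{j+g}$, $s=\mu(E)$ and $\eta=\mu(\A_g\triangle E)+\beta$. The set $T^{-1}(W_j)$ is the disjoint union of $W_{j+1}$ and $U\cap T^{-1}(W_j)$, so, by invariance,
\[
a_j-a_{j+1}=\mu\big(U\cap T^{-1}(W_j)\big).
\]
In particular,
\begin{equation}
\label{eq:shift}
0\leq a_j-b_j\leq g\mu(U).
\end{equation}
Since $W_{j+g}=W_g\cap T^{-g}(W_j)$, the same identity gives
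\[
b_j-b_{j+1}=\mu\big(\A_g\cap T^{-g-1}(W_j)\big),
\]
which differs from $sa_j$ by at most $\eta$. Hence, by \eqref{eq:shift},
\[
|b_{j+1}-(1-s)b_j|\leq\eta+sg\mu(U).
\]
Iterating, we get
\[
|b_w-(1-s)^wb_0|\leq\big(\eta+sg\mu(U)\big)\sum_{i=0}^{w-1}(1-s)^i\leq w\eta+g\mu(U).
\]
By \eqref{eq:shift} again, replacing $b_w$ by $a_w$ and $b_0$ by $a_0=1$ costs at most $2g\mu(U)$.
\end{proof}

\subsection{Loss of memory for linear maps}
From now on $\X=[0,1]$ and $\mu$ is Lebesgue measure. For $L\in\N$, let $T_L(x)=Lx\bmod1$. These maps preserve $\mu$, and they commute because $T_L\circ T_{L'}=T_{LL'}$.

\begin{lemma}
\label{lem:periodic}
If $E$ is a disjoint union of $N$ intervals and $B$ is a Borel set, then
\[
\left|\mu\big(E\cap T_L^{-1}(B)\big)-\mu(E)\mu(B)\right|\leq\frac{N\mu(B)}{L}.
\]
\end{lemma}

\begin{proof}
By periodicity, $T_L^{-1}(B)$ has measure $\mu(B)/L$ in every interval of length $1/L$. Cut each of the $N$ intervals into pieces of length $1/L$ and one shorter piece $I$. The full pieces contribute nothing to the difference, while $\mu(I\cap T_L^{-1}(B))$ and $\mu(I)\mu(B)$ both lie in $[0,\mu(B)/L]$.
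\end{proof}

\section{The Cantor ladder and the main results}
\label{sec:results}

Let $\C_0=[0,1]$, let $\C_n$ be obtained by deleting the open middle third of each component of $\C_{n-1}$, and let $\C=\bigcap_n\C_n$. Then $\C_n$ consists of $2^n$ intervals of length $3^{-n}$, and we write
\[
p_n=\mu(\C_n)=(2/3)^n.
\]
As in \cite{MP16,FFRS20}, the observable is the Cantor ladder, given by $\varphi=n$ on $\C_{n-1}\setminus\C_n$ and $\varphi=\infty$ on $\C$. The dynamics is $T=T_m$, for an integer $m\geq2$. We fix $\tau\geq0$ and set
\[
w_n=\lfloor\tau(3/2)^n\rfloor.
\]
Since $\{X_0>n\}=\C_n$, the usual normalisation $w_n\mu(X_0>n)\to\tau$ holds. The results to be proved are the following.

\begin{theorem}[{\cite[Theorem 3.2]{FFRS20}}]
\label{thm:absence}
If $m$ is not a power of $3$, then
\[
\lim_{n\to\infty}\mu(M_{w_n}\leq n)=\e^{-\tau}.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.3]{FFRS20}}]
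\label{thm:clustering}
If $m=3^k$ with $k\in\N$, then
\[
\lim_{n\to\infty}\mu(M_{w_n}\leq n)=\e^{-\left(1-(2/3)^k\right)\tau}.
\]
\end{theorem}

\begin{remark}
In \cite{FFRS20}, the second theorem is stated for the thresholds $u_n=n+k-1$ and the times $\lfloor\tau(3/2)^{n+k-1}\rfloor$, which only shifts the index. The event printed there as $\{M_{w_n}\leq n\}$ should be read as $\{M_{w_n}\leq u_n\}$, which is the one treated in its proof.
\end{remark}

We will work with the ternary digits $d_1(x),d_2(x),\ldots$ of $x$. To avoid ambiguous expansions we disregard rational $x$; these form a null set, completely invariant under every $T_L$. Under $\mu$ the digits are independent and uniform on $\{0,1,2\}$. The map $T_3$ shifts them, and
\[
\C_n=\{x:\ d_1(x),\ldots,d_n(x)\neq1\}.
\]

Both theorems will follow from a description of the set
\[
A_n=\C_n\setminus\bigcup_{q=1}^{2n}T^{-q}(\C_n).
\]

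\begin{lemma}
\label{lem:reduction}
Suppose that there are $\theta\in[0,1]$ and sets $E_n$, each a disjoint union of $O(2^n)$ intervals, such that $\mu(E_n)=\theta p_n$ and $\mu(A_n\triangle E_n)=o(p_n)$. Then $\mu(M_{w_n}\leq n)\to\e^{-\theta\tau}$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:recursion} with $U=\C_n$, $g=2n$ and $E=E_n$, so that $\A_g=A_n$. By Lemma~\ref{lem:periodic} with $L=m^{2n+1}\geq4^n$, we may take $\beta=O(2^{-n})=o(p_n)$. Therefore
\[
\left|\mu(M_{w_n}\leq n)-(1-\theta p_n)^{w_n}\right|\leq6np_n+w_n\,o(p_n).
\]
As $w_np_n\to\tau$, the right hand side tends to $0$ and $(1-\theta p_n)^{w_n}\to\e^{-\theta\tau}$.
\end{proof}

\section{The presence of clustering for powers of three}
\label{sec:clustering}

When $m=3^k$, the map $T$ shifts the digits by $k$ places, and the returns to $\C_n$ can be read off directly.

\begin{proof}[Proof of Theorem~\ref{thm:clustering}]
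Let $n\geq k$. The set $T^{-q}(\C_n)$ is defined by $d_{kq+1},\ldots,d_{kq+n}\neq1$. If $kq\leq n$, then $\C_n\cap T^{-q}(\C_n)=\C_{n+kq}$, and the union of these sets is $\C_{n+k}$. If $kq>n$, then $\C_n$ and $T^{-q}(\C_n)$ depend on disjoint blocks of digits, so their intersection has measure $p_n^2$. Consequently, the set $E_n=\C_n\setminus\C_{n+k}$ satisfies
\[
A_n\subset E_n\qquad\text{and}\qquad\mu(E_n\setminus A_n)\leq2np_n^2=o(p_n).
\]
It is a union of $2^n(2^k-1)$ intervals and has measure $(1-(2/3)^k)p_n$, so Lemma~\ref{lem:reduction} applies with $\theta=1-(2/3)^k$.
\end{proof}

\section{The absence of clustering for the other multipliers}
\label{sec:absence}

Assume now that $m$ is not a power of $3$. We need to show that short returns are negligible, so we consider the conditional probabilities
\[
r_n(q)=\frac{\mu\big(\C_n\cap T^{-q}(\C_n)\big)}{\mu(\C_n)}.
\]

\subsection{A forbidden word}
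The assumption on $m$ is used only in the next lemma.

\begin{lemma}
\label{lem:word}
For each fixed $q\in\N$, we have $\lim_{n\to\infty}r_n(q)=0$.
\end{lemma}

\begin{proof}
Let $a=1/(3m^q)$ and $J=(a,2a)$, so that $T^q(J)=(1/3,2/3)$. We first check that $J$ meets $\C$. Since $m$ has a prime factor other than $3$, there is $h\in\N$ with $3^{-h-1}<a<3^{-h}$. If $a<2\cdot3^{-h-1}$, then $2\cdot3^{-h-1}\in J$. Otherwise $2a>3^{-h}$, and then $3^{-h}\in J$. Both points belong to $\C$.

Being open, $J$ therefore contains a component of some $\C_\ell$, $\ell\geq1$. In other words, there is a word $v\in\{0,2\}^\ell$, independent of $n$, such that every point whose expansion begins with $v$ lies in $J$.

Suppose that $v$ occurs among the first $n$ digits of $x$. Then $T_3^i(x)\in J$ for some $0\leq i<n$, and hence
\[
T_3^i(T^q(x))=T^q(T_3^i(x))\in(1/3,2/3).
\]
This says that $d_{i+1}(T^q(x))=1$, so $T^q(x)\notin\C_n$.

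Conditionally on $\C_n$, the first $n$ digits are independent and uniform on $\{0,2\}$. They contain $\lfloor n/\ell\rfloor$ disjoint blocks of length $\ell$, none of which can equal $v$ if $T^q(x)\in\C_n$. Thus
\[
r_n(q)\leq(1-2^{-\ell})^{\lfloor n/\ell\rfloor}\xrightarrow[n\to\infty]{}0.\qedhere
\]
\end{proof}

\subsection{A summable bound}
The word $v$ depends on $q$, and so does the speed of convergence above. The next estimate makes this irrelevant.

\begin{lemma}
\label{lem:summable}
For $1\leq q\leq2n$, we have $r_n(q)\leq2(2/3)^{\lfloor q/2\rfloor}$.
\end{lemma}

\begin{proof}
Let $j=\lfloor q/2\rfloor\leq n$ and $L=3^{n-j}m^q$. Since $m^q\geq4^j$, we have $L\geq3^n$. If $T^q(x)\in\C_n$, then $T_L(x)=T_3^{n-j}(T^q(x))\in\C_j$. Hence Lemma~\ref{lem:periodic}, with $E=\C_n$ and $B=\C_j$, gives
\[
\mu\big(\C_n\cap T^{-q}(\C_n)\big)\leq\mu\big(\C_n\cap T_L^{-1}(\C_j)\big)\leq p_np_j+\frac{2^np_j}{3^n}=2p_np_j.\qedhere
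\]
\end{proof}

\subsection{The limiting law}

\begin{proof}[Proof of Theorem~\ref{thm:absence}]
By Lemmas~\ref{lem:word} and~\ref{lem:summable} and dominated convergence for series,
\[
\frac{\mu(\C_n\setminus A_n)}{p_n}\leq\sum_{q=1}^{2n}r_n(q)\xrightarrow[n\to\infty]{}0.
\]
Since $A_n\subset\C_n$, Lemma~\ref{lem:reduction} applies with $E_n=\C_n$ and $\theta=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CFFT25}
R.~Couto, A.~C.~M. Freitas, J.~M. Freitas and M.~Todd.
A functional limit theorem for a dynamical system with an observable maximised on a Cantor set.
arXiv:2504.12534, 2025.

\bibitem{EKM10}
M.~Elekes, T.~Keleti and A.~M\'ath\'e.
Self-similar and self-affine sets: measure of the intersection of two copies.
\emph{Ergodic Theory Dynam. Systems}, 30:399--440, 2010.

\bibitem{FW09}
D.-J. Feng and Y.~Wang.
On the structures of generating iterated function systems of Cantor sets.
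\emph{Adv. Math.}, 222:1964--1981, 2009.

\bibitem{FFRS20}
A.~C.~M. Freitas, J.~M. Freitas, F.~B. Rodrigues and J.~V. Soares.
Rare events for Cantor target sets.
\emph{Comm. Math. Phys.}, 378:75--115, 2020.
Our references to its statements and proofs follow arXiv:1903.07200 (March 2019).

\bibitem{FFS21}
A.~C.~M. Freitas, J.~M. Freitas and J.~V. Soares.
Rare events for product fractal sets.
\emph{J. Phys. A}, 54(34), 2021. doi:10.1088/1751-8121/ac16c6.

\bibitem{FFT12}
A.~C.~M. Freitas, J.~M. Freitas and M.~Todd.
The extremal index, hitting time statistics and periodicity.
\emph{Adv. Math.}, 231:2626--2665, 2012.

\bibitem{F67}
H.~Furstenberg.
Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation.
\emph{Math. Systems Theory}, 1:1--49, 1967.

\bibitem{HV20}
N.~Haydn and S.~Vaienti.
Limiting entry times distribution for arbitrary null sets.
arXiv:1904.08733, 2019.

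\bibitem{HSV99}
M.~Hirata, B.~Saussol and S.~Vaienti.
Statistics of return times: a general framework and new applications.
\emph{Comm. Math. Phys.}, 206:33--55, 1999.

\bibitem{JLLW26}
L.~Jiang, B.~Li, R.~Li and Y.~Wu.
Dimension drop for intersections of Cantor sets.
arXiv:2607.19813, 2026.

\bibitem{L09}
J.~C. Lagarias.
Ternary expansions of powers of 2.
\emph{J. Lond. Math. Soc. (2)}, 79:562--588, 2009.

\bibitem{LFFF16}
V.~Lucarini et al.
\emph{Extremes and Recurrence in Dynamical Systems}.
Wiley, 2016.

\bibitem{MP16}
G.~Mantica and L.~Perotti.
Extreme value laws for fractal intensity functions in dynamical systems: Minkowski analysis.
\emph{J. Phys. A}, 49:374001, 2016.

\bibitem{O87}
G.~L. O'Brien.
Extreme values for stationary and Markov sequences.
\emph{Ann. Probab.}, 15:281--291, 1987.

\bibitem{Y21}
F.~Yang.
Rare event process and entry times distribution for arbitrary null sets on compact manifolds.
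arXiv:1905.09956, 2019.

\end{thebibliography}

\end{document}
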